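# The inverse conductivity problem with an unknown Lipschitz boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kolehmainen, Lassas and Ola proved that boundary measurements, transported to an incorrect model boundary, determine a smooth strictly convex body and its smooth isotropic conductivity up to a rigid motion, provided the contact impedance is known. We prove this for all bounded Lipschitz domains in $\mathbb R^n$, $n\ge3$, with Lipschitz conductivities, measurable impedances and bi-Lipschitz modelling errors. If the impedance is also unknown, the ambiguity is exactly the Möbius group. The main step is local: measurements on any connected Lipschitz boundary patch determine that patch up to a Möbius transformation.

## 1. Introduction

Throughout, $n\ge3$. A *body* is a pair $(\Omega,\gamma)$. Here $\Omega\subset\mathbb R^n$ is a bounded connected Lipschitz domain, and $\gamma$ is a bounded, measurable, symmetric, uniformly positive definite conductivity. The quadratic form of the Dirichlet-to-Neumann map is
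$$\mathcal E(g)=\min\Big\{\int_\Omega\gamma\nabla u\cdot\nabla u:\ u\in H^1(\Omega),\ u|_{\partial\Omega}=g\Big\}.$$
A *contact impedance* is a positive function $z$ with $z,1/z\in L^\infty(\partial\Omega)$. The quadratic form of the Robin-to-Neumann map is the power
$$\mathcal P(h)=\min_{u\in H^1(\Omega)}\Big\{\int_\Omega\gamma\nabla u\cdot\nabla u+\int_{\partial\Omega}z^{-1}(h-u)^2\,dS\Big\}.$$

When $\partial\Omega$ is imperfectly known, this form is recorded on a model boundary through an unknown parametrization. As in [KLO, §3], currents transform as densities, so the quadratic form is the invariant datum. Two bodies give the same data precisely when the resulting map $f:\partial\Omega_1\to\partial\Omega_2$ satisfies
$$\mathcal P_1(h\circ f)=\mathcal P_2(h)\qquad\text{for all }h\in L^2(\partial\Omega_2).\tag{1}$$

### Previous results

*Unknown boundary.* Lionheart [Li] identified Möbius transformations as the natural ambiguity. In the real-analytic setting this rests on anisotropic uniqueness [LeU, LaU]. Kolehmainen, Lassas and Ola [KLO, Theorem 4.1] proved uniqueness up to a rigid motion when the domains are strictly convex, all objects are $C^\infty$, and $z_2\circ f=z_1$. They recover the boundary metric and apply Cohn-Vossen rigidity.

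The strongest result we know is in a recent OpenAI preprint [O1]. It states that a $C^\infty$ metric on a smooth compact manifold is determined, up to isometry, by data on any boundary patch. Together with Liouville's theorem, this removes convexity for smooth bodies identified by a diffeomorphism, even with partial data. We therefore regard the smooth case as known. That proof begins by recovering the full Taylor series of the metric at a smooth boundary. Local rigidity near smooth conformally Euclidean metrics is proved in [MS].

*Known boundary.* When $\Omega_1=\Omega_2$ and $f$ is the identity, much less regularity is needed. After [SU, HT], Caro and Rogers [CR] proved uniqueness for Lipschitz conductivities on Lipschitz domains. The preprints [Liu, CJLT] treat certain Hölder and Sobolev classes. The preprint [O2] gives a counterexample for bounded measurable conductivities that equal $1$ near the boundary.

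### New results

For a Möbius transformation $M$ of $\mathbb R^n\cup\{\infty\}$, write $\lambda_M=|\det DM|^{1/n}$. Möbius transformations and rigid motions may reverse orientation.

**Theorem A.** *Let $(\Omega_j,\gamma_j)$, $j=1,2$, be bodies with scalar Lipschitz conductivities and contact impedances $z_j$. Let $f:\partial\Omega_1\to\partial\Omega_2$ be a bi-Lipschitz homeomorphism.*

*(a) Condition (1) holds if and only if there is a Möbius transformation $M$ such that*
$$M(\Omega_1)=\Omega_2,\qquad M|_{\partial\Omega_1}=f,\qquad \gamma_1=\lambda_M^{n-2}\,\gamma_2\circ M,\qquad z_2\circ f=\lambda_M^{n-1}z_1\ \text{ a.e.}$$

*(b) If (1) holds and $z_2\circ f=z_1$ a.e., then $M$ is a rigid motion and $\gamma_1=\gamma_2\circ M$. For continuous impedances, it suffices that $z_2\circ f=z_1$ at $n+2$ points not lying on one sphere.*

No convexity, smallness or topological condition is imposed, and the boundary may be disconnected. The main step is a local theorem.

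**Theorem B.** *Let $(\Omega_j,\gamma_j)$ be bodies, and let $\Gamma_j\subset\partial\Omega_j$ be nonempty, open and connected. Suppose that $\gamma_j$ is scalar and Lipschitz near each point of $\Gamma_j$. Let $f:\Gamma_1\to\Gamma_2$ be a locally bi-Lipschitz homeomorphism such that*
$$\mathcal E_1(g\circ f)=\mathcal E_2(g)\qquad\text{for all Lipschitz }g\text{ with compact support in }\Gamma_2,\tag{2}$$
*where functions are extended by zero. Then $f=M|_{\Gamma_1}$ for a Möbius transformation $M$. Near each point of $\Gamma_1$, $M$ takes the inner side of $\Gamma_1$ to the inner side of $\Gamma_2$. Moreover $\gamma_1=\lambda_M^{n-2}\gamma_2\circ M$ on $\Gamma_1$.*

In Theorem B the conductivities may be measurable and anisotropic away from the patches. Thus the shape is determined even in the class where, by [O2], the conductivity is not. Unlike [O1] in the smooth case, Theorem B makes no assertion about the unmeasured part of the body. The proofs of Theorems A and B use none of the preprints cited above.

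### Method

The earlier arguments do not apply at this regularity. There is no symbol expansion and no second fundamental form. Also, by the Nash–Kuiper theorem [Ku], the intrinsic metric does not determine even the round sphere among $C^1$ surfaces.

We use two cancellations instead. First, adding a Rellich identity in $\Omega_1$ to one in $\Omega_2$ gives an elliptic equation for the frame of $f$. This frame, initially only measurable, is therefore Hölder continuous (§4). Second, we test the energies on harmonic functions satisfying $\sum u^iw^i\equiv0$. This removes the difference of the conductivities exactly at the linear level. A blow-up argument then shows that the frame agrees with the derivative of a Möbius map up to $o(r^2)$ at scale $r$, which forces $f$ to be Möbius (§§5–7).

Boundary determination at Lebesgue points goes back to Brown [B]. The linear argument in §5 adapts Calderón's Fourier method [C], with a Kelvin transform as in [DKSU]. The compactness scheme is of Campanato type, in the spirit of [Si].

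## 2. Tools

**Conformal fields.** Let $\mathfrak{co}(n)=\mathbb RI\oplus\mathfrak{so}(n)$. An element of $\mathfrak{co}(n)$ that vanishes on a hyperplane is zero. Put
$$SX=\tfrac12(DX+DX^T)-\tfrac1n(\operatorname{div}X)I.$$
On a connected open set, the distributional solutions of $SX=0$ are the conformal Killing fields
$$X(x)=a+Bx+2(b\cdot x)x-|x|^2b,\qquad a,b\in\mathbb R^n,\quad B\in\mathfrak{co}(n).$$
They form a Möbius-invariant space $\mathfrak k$, and their flows are Möbius transformations.

**Möbius maps.** If $M$ is finite at $p$, then $M(p+x)=M(p)+DM(p)K_b(x)$ for some $b\in\mathbb R^n$, where
$$K_b(x)=\frac{x+|x|^2b}{1+2b\cdot x+|b|^2|x|^2}.$$
The matrix $N_M=(DM)^{-1}$ is the quadratic polynomial
$$N_M(p+x)=\Big[I+2\big((b\cdot x)I+xb^T-bx^T\big)+(|x|^2I-2xx^T)(|b|^2I-2bb^T)\Big]N_M(p).\tag{3}$$
It vanishes at the pole of $M$, and its columns lie in $\mathfrak k$. Let $\mathcal N$ be the set of all $N_M$. In (3) we have $2nb_i=\operatorname{tr}\big(\partial_iN_M(p)N_M(p)^{-1}\big)$. Hence the coefficients of $N\in\mathcal N$ are smooth functions of $(p,N(p),DN(p))$ wherever $N(p)$ is invertible.

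**Lemma 1.** *Let $\Sigma$ be a Lipschitz graph, $p\in\Sigma$ and $r>0$. For all $X\in\mathfrak k$,*
$$\sum_{j=0}^2r^j|D^jX(p)|\le C\sup_{\Sigma\cap B(p,r)}|X|,$$
*where $C$ depends only on $n$ and the Lipschitz constant.*

*Proof.* Otherwise, scaling and compactness give a nonzero $X\in\mathfrak k$ vanishing on an open piece of a Lipschitz graph. Place the origin at a point of this piece that has a tangent plane. Then $DX(0)$ vanishes on a hyperplane, so $DX(0)=0$. Thus $|X(x)|=|b||x|^2$, which forces $b=0$. ∎

We will apply Lemma 1, column by column, to elements of $\mathcal N$ and their differences.

**Elliptic theory.** We use the following published results.

**(E1)** Let $\Omega$ be a bounded Lipschitz domain, $u\in H^1(\Omega)$ and $\Delta u\in L^2(\Omega)$. Then $u|_{\partial\Omega}\in H^1(\partial\Omega)$ if and only if $\partial_\nu u\in L^2(\partial\Omega)$, and
$$\|\partial_\nu u\|_{L^2(\partial\Omega)}\le C\big(\|u\|_{H^1(\partial\Omega)}+\|u\|_{H^1(\Omega)}+\|\Delta u\|_{L^2(\Omega)}\big).$$
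This is Nečas's theorem [Mc, Theorem 4.24]. The space $C^\infty(\overline\Omega)$ is dense among such functions, for the norm on the right [CD].

**(E2)** Let $\gamma$ be scalar, positive and Lipschitz, and let $u\in H^1_{\rm loc}$. If $\operatorname{div}(\gamma\nabla u)$ is bounded, then $u\in W^{2,q}_{\rm loc}$ for all $q<\infty$. If it is the divergence of a bounded field, then $u\in W^{1,q}_{\rm loc}$ for all $q<\infty$. These are the interior Calderón–Zygmund estimates.

**(E3)** Let $A$ be bounded, measurable and uniformly elliptic, and let $\beta\in L^q$ with $q>n$. Then $H^1$ solutions of $\operatorname{div}(A\nabla u+\beta)=0$ are locally Hölder continuous [GT, Theorem 8.24].

**(E4)** Two positive scalar Lipschitz conductivities on the closure of the same bounded Lipschitz domain are equal if their forms $\mathcal E$ are equal [CR].

In §§3, 4, 6 and 7 we assume the hypotheses of Theorem B. By density and polarization, (2) holds for the associated bilinear forms on $H^{1/2}$ functions compactly supported in the patches.

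## 3. The boundary map is conformal almost everywhere

Define the positive, locally Lipschitz function $\rho$ on $\Gamma_1$ by
$$\gamma_1=\rho^{n-2}\,\gamma_2\circ f.\tag{4}$$

**Lemma 2.** *At almost every point of $\Gamma_1$, the tangential differential $df$ is $\rho$ times an isometry.*

*Proof.* Locally write $\Omega_1=\{x_n>\phi(x')\}$, and put $\kappa(x')=(x',\phi(x'))$. Let $e$ be the inward graph direction for the corresponding part of $\Omega_2$. The maps
$$\Phi_1(x',t)=\kappa(x')+te_n,\qquad \Phi_2(x',t)=f(\kappa(x'))+te\tag{5}$$
are bi-Lipschitz charts in which $\Omega_j$ is $\{t>0\}$. Their derivatives do not depend on $t$. In these charts the conductivities are
$$A_j=\gamma_j(\Phi_j)\,|\det D\Phi_j|\,D\Phi_j^{-1}D\Phi_j^{-T}.$$
Let $x_0'$ be a Lebesgue point of both $D\Phi_j$. As $r\to0$, the matrices $A_j(x_0'+rx',rt)$ converge boundedly and locally in measure to constant matrices $A_j^0$.

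Take $g\in C_c^\infty(\mathbb R^{n-1})$, and use the boundary value $r^{1-n/2}g((x'-x_0')/r)$ in both charts. We claim that its energy in the $j$th body tends to
$$\inf\Big\{\int_{t>0}A_j^0\nabla U\cdot\nabla U:\ \nabla U\in L^2,\ U|_{t=0}=g\Big\}.\tag{6}$$
The infimum is unchanged if $U$ is required to have bounded support. Rescaling such competitors gives the upper bound. For the lower bound, the rescaled minimizers have bounded energy and trace $g$. They therefore subconverge weakly in $H^1$ on bounded sets, and lower semicontinuity applies.

Let $G_j$ be the metric induced by $\Phi_j(\cdot,0)$ at $x_0'$. After a linear change of variables, (6) is an isotropic half-space energy. It equals
$$\gamma_j\sqrt{\det G_j}\int (G_j^{-1}\xi\cdot\xi)^{1/2}\,|\hat g(\xi)|^2\,d\xi,$$
where $\gamma_j$ is evaluated at $\Phi_j(x_0',0)$ and the Fourier transform is unitary. Since $g$ is arbitrary, (2) gives
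$$\gamma_1^2(\det G_1)G_1^{-1}=\gamma_2^2(\det G_2)G_2^{-1}.$$
Hence $G_2=c^2G_1$ for some $c>0$ with $\gamma_1=c^{n-2}\gamma_2$. ∎

Let $\nu_j$ be the outer normals. Define the *frame* $J$ almost everywhere on $\Gamma_1$ by
$$J=df\ \text{ on the tangent plane},\qquad J\nu_1=\rho\,\nu_2\circ f.$$
Then $J^TJ=\rho^2I$ and $f^*dS_2=\rho^{n-1}dS_1$.

## 4. The frame is Hölder continuous

**Proposition 3.** *Near each point of $\Gamma_1$, $J$ agrees a.e. with a Hölder continuous function.*

*Proof.* Fix $p\in\Gamma_1$. Call $(u_1,u_2)$ a *pair* if:

- $u_j\in H^1(\Omega_j)$ solves $\operatorname{div}(\gamma_j\nabla u_j)=0$;
- the trace of $u_j$ is compactly supported in $\Gamma_j$;
- $u_1=u_2\circ f$ on $\Gamma_1$.

Near $\Gamma_j$ we have $\Delta u_j=-\nabla\log\gamma_j\cdot\nabla u_j$. So, wherever the traces are locally $H^1$, applying (E1) after a cutoff defines the full boundary gradients in $L^2_{\rm loc}$. There, (2) gives
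$$\gamma_1\partial_\nu u_1=\rho^{n-1}(\gamma_2\partial_\nu u_2)\circ f.$$
Together with (4) and the tangential chain rule, this says
$$\nabla u_1=J^T(\nabla u_2\circ f).\tag{7}$$

*Step 1: pairs that are regular on one side.* Choose a small ball $B$ about $p$ with $\overline B\cap\partial\Omega_1\subset\Gamma_1$. Extend $\gamma_1$ to $B$ as a positive Lipschitz function. Let $p+\mathcal C$ be an open exterior cone at $p$. Let $\zeta\in C_c^\infty(\mathcal C)$ be nonnegative, nonzero and radial about a point $a\in\mathcal C$. For small $r$, solve
$$-\operatorname{div}(\gamma_1\nabla u^r)=r^{-2}\zeta((x-p)/r),\qquad u^r\in H_0^1(\Omega_1\cup B).$$

By Sobolev's inequality, the functions $u^r(p+r\,\cdot)$ are bounded in $\dot H^1(\mathbb R^n)$. They converge weakly to the Newtonian potential of $\zeta/\gamma_1(p)$, and by (E2) the convergence holds in $C^1_{\rm loc}$. The gradient of this potential at $0$ is a nonzero multiple of $a$.

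Each $u^r$ is a solution in $\Omega_1$ with trace supported in $\overline B$. Choosing $n$ independent vectors $a$ and a small $r$, we obtain $n$ pairs $(u_1,u_2)$. Their first members are $W^{2,q}$ near $p$ for all $q<\infty$, and have independent gradients at $p$.

For these pairs, $u_2$ has Lipschitz trace near $f(p)$, and by (7) its normal derivative is bounded there. Extend $u_2$ to the exterior side by a Lipschitz function, and extend $\gamma_2$ as before. Then $\operatorname{div}(\gamma_2\nabla u_2)$ is the divergence of a bounded field plus a bounded density on the boundary graph. Such a density is itself the vertical derivative of a bounded function. By (E2), $\nabla u_2\in L^q$ near $f(p)$ for all $q<\infty$.

Symmetrically, there are $n$ pairs $(v_1,v_2)$ whose second members are $W^{2,q}$ near $f(p)$ and have independent gradients at $f(p)$. They satisfy $\nabla v_1\in L^q$ near $p$. Fix one pair of each kind.

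*Step 2: two Rellich identities.* Put
$$T(X;v,w)=\gamma\big[(X\cdot\nu)\nabla v\cdot\nabla w-(X\cdot\nabla v)\partial_\nu w-(X\cdot\nabla w)\partial_\nu v\big]\,dS.$$
Let $X$ be smooth and supported where $\gamma$ is scalar and Lipschitz. If $v,w$ are solutions whose traces are $H^1$ near $\operatorname{supp}X$, then
$$\int_{\partial\Omega}T(X;v,w)=\int_\Omega\big[\operatorname{div}(\gamma X)I-\gamma(DX+DX^T)\big]\nabla v\cdot\nabla w.\tag{8}$$
This follows from the divergence theorem and the density statement in (E1), applied to cutoffs of $v$ and $w$. By approximation, (8) remains true for $X\in W^{1,q}$ with $q\ge2n$, provided $\nabla v\in L^q$ near $\operatorname{supp}X$.

Choose Lipschitz cutoffs $\chi_1,\chi_2$ supported close to $p$ and $f(p)$, with $\chi_1=1$ near $p$ and $\chi_2\circ f=\rho^2\chi_1$ on $\Gamma_1$. Set
$$X_1=\chi_1\nabla u_1,\qquad X_2=\chi_2\nabla v_2.$$
By (7), $X_2\circ f=J(\chi_1\nabla v_1)$ on the boundary.

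Let $(w_1,w_2)$ be any pair with $H^1$ traces. Under pullback by $f$, the bracket in $T_2$ gains the factor $\rho^{-1}$, while $f^*(\gamma_2\,dS_2)=\rho\gamma_1\,dS_1$. Therefore
$$f^*T_2(X_2;u_2,w_2)=T_1(\chi_1\nabla v_1;u_1,w_1).$$
When we add $T_1(\chi_1\nabla u_1;v_1,w_1)$, four of the six terms cancel. The sum is $-2\psi\gamma_1\partial_\nu w_1\,dS_1$, where
$$\psi=\chi_1\nabla u_1\cdot\nabla v_1\in L^\infty(\Gamma_1).$$
Thus (8) gives
$$2\int_{\Gamma_1}\psi\,\gamma_1\partial_\nu w_1\,dS_1+\sum_{j=1}^2\int_{\Omega_j}\beta_j\cdot\nabla w_j=0.\tag{9}$$
The fields $\beta_j$ do not depend on $(w_1,w_2)$. By Step 1 they belong to $L^q(\Omega_j)$ for all $q<\infty$.

*Step 3: $\psi\in H^{1/2}$.* Let $g\in L^2(\partial\Omega_1)$ have mean $\bar g$. Let $W$ be the mean-zero solution in $\Omega_1$ with conormal derivative $g-\bar g$. Then
$$|\bar g|+\|W\|_{H^1}\le C\|g\|_{H^{-1/2}}.$$
Let $\eta$ be a smooth cutoff supported near $p$ and equal to $1$ near $\operatorname{supp}\chi_1$. By (E1), the trace of $\eta W$ is in $H^1$. The pair $(w_1,w_2)$ with this trace satisfies $\|w_j\|_{H^1(\Omega_j)}\le C\|g\|_{H^{-1/2}}$.

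The solution $W-w_1$ has zero trace near $\operatorname{supp}\psi$. Applying (E1) after another cutoff gives
$$\|\partial_\nu(W-w_1)\|_{L^2(\operatorname{supp}\psi)}\le C\|g\|_{H^{-1/2}}.$$
Now (9) yields $|\int\psi g\,dS_1|\le C\|g\|_{H^{-1/2}}$. By duality, $\psi\in H^{1/2}(\partial\Omega_1)$.

*Step 4: an equation on the double.* Let $\Psi_j\in H^1(\Omega_j)$ solve $\operatorname{div}(\gamma_j\nabla\Psi_j+\beta_j)=0$, with traces $\psi$ and $\psi\circ f^{-1}$ respectively. Let $\varphi_1,\varphi_2$ be Lipschitz functions whose traces are compactly supported in the patches and correspond under $f$. Let $(w_1,w_2)$ be the pair with the same traces. Then
$$\sum_j\int_{\Omega_j}(\gamma_j\nabla\Psi_j+\beta_j)\cdot\nabla\varphi_j
=\sum_j\int_{\Omega_j}(\gamma_j\nabla\Psi_j+\beta_j)\cdot\nabla w_j
=2\mathcal E_1(\psi,w_1)+\sum_j\int_{\Omega_j}\beta_j\cdot\nabla w_j=0,$$
by (2) and (9).

Using the charts (5), define $\Psi=\Psi_1(\Phi_1(x',t))$ for $t>0$ and $\Psi=\Psi_2(\Phi_2(x',-t))$ for $t<0$. The traces match, so $\Psi\in H^1$. The last identity says that $\Psi$ solves an equation of the type in (E3) across $t=0$. Hence $\psi$ is Hölder continuous near $p$.

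Near $p$ we have $\psi=J\nabla u_1\cdot(\nabla v_2\circ f)$. The $n$ choices of $\nabla u_1$ form a Hölder continuous basis, and so do the $n$ choices of $\nabla v_2\circ f$. This proves the proposition. ∎

## 5. A linear lemma

In this section $\Omega$ is the region above an entire Lipschitz graph, and $0\notin\overline\Omega$. Let $\iota(x)=x/|x|^2$, and put
$$\mathcal H=\{|x|^{2-n}P(\iota(x)):\ P\text{ a real harmonic polynomial},\ P(0)=0\}.$$
Each $u\in\mathcal H$ is harmonic away from $0$. On $\Omega$ it satisfies $|u|\le C|x|^{1-n}$ and $|\nabla u|\le C|x|^{-n}$. A finite family $(u^i,w^i)$ in $\mathcal H\times\mathcal H$ is *null* if $\sum_iu^iw^i\equiv0$.

**Lemma 4.** *(a) If $\sigma$ is measurable, $|\sigma|\le C|x|$, and $\int_\Omega\sigma\nabla u\cdot\nabla w=0$ for all $u,w\in\mathcal H$, then $\sigma=0$ a.e. in $\Omega$.*

*(b) Let $V$ be a locally Lipschitz vector field on $\overline\Omega$ with $|DV|\le C|x|^{5/2}$. Suppose that*
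$$\sum_i\int_\Omega (SV)\nabla u^i\cdot\nabla w^i=0$$
*for every null family. Then $V$ agrees on $\partial\Omega$ with an element of $\mathfrak k$.*

*Proof.* Write $a\odot b=\frac12(ab^T+ba^T)$. Let $\xi,\eta$ be orthonormal, let $m\ge4$, and put $\zeta=(\xi+i\eta)\cdot y$. All powers of $\zeta$ and of $\bar\zeta$ are harmonic. Expand $(\zeta+\bar\zeta)^m$ into products $\zeta^k\cdot\bar\zeta^{m-k}$. Rewrite the extreme term $\zeta^m$ as
$$\frac{2(m-2)}{m-3}\,\zeta\cdot\zeta^{m-1}-\frac{m-1}{m-3}\,\zeta^2\cdot\zeta^{m-2},$$
and treat $\bar\zeta^m$ likewise. With these coefficients, the corresponding combination of symmetric products of gradients is zero. Taking real parts, we obtain real harmonic polynomials $P_i,Q_i$, all vanishing at $0$, such that
$$\sum_iP_iQ_i=(2\xi\cdot y)^m,\qquad
\sum_i\nabla P_i\odot\nabla Q_i=m(m-1)(2\xi\cdot y)^{m-2}(\xi\xi^T+\eta\eta^T).\tag{10}$$

(a) The powers $(\xi\cdot y)^m$ span the homogeneous polynomials of degree $m$. Since $2\nabla u\cdot\nabla w=\Delta(uw)$, identity (10) gives
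$$\int_\Omega\sigma\,\Delta\big(|x|^{4-2n}R(\iota(x))\big)\,dx=0\tag{11}$$
for every polynomial $R$ with no terms of degree below $4$.

Any $R\in C_c^\infty(\mathbb R^n\setminus\{0\})$ is a $C^4$ limit of such polynomials on a ball about $0$ containing $\iota(\Omega)$. To see this, approximate by arbitrary polynomials and subtract their cubic Taylor polynomials at $0$. The resulting error in the Laplacian in (11) is $o(1)|x|^{-2n-2}$, so (11) holds for these $R$ too. Thus $1_\Omega\sigma$ is harmonic in $\mathbb R^n\setminus\{0\}$. It vanishes near $0$, hence everywhere.

(b) Let $O=I-2xx^T/|x|^2$, so that $D\iota=|x|^{-2}O$. Let $\widetilde V=\iota_*V$. Conformal invariance of $S$ gives $S\widetilde V(\iota(x))=O\,SV(x)\,O$. The trace-free tensor
$$H=1_{\iota(\Omega)}S\widetilde V$$
has compact support and satisfies $|H(y)|\le C|y|^{-5/2}$. Hence $H\in L^s(\mathbb R^n)$ for $1\le s<6/5$.

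Suppose $\sum P_iQ_i=0$, and let $(u^i,w^i)$ be the corresponding null family. The terms containing derivatives of $|x|^{2-n}$ cancel, leaving
$$\sum_i\nabla u^i\odot\nabla w^i=|x|^{-2n}\,O\Big(\sum_i\nabla P_i\odot\nabla Q_i\Big)(\iota(x))\,O.$$
Since $dy=|x|^{-2n}dx$, the hypothesis becomes $\int H:\sum_i\nabla P_i\odot\nabla Q_i\,dy=0$.

Subtract the identities (10) for two unit vectors $\eta,\eta'\perp\xi$. This gives
$$\int(\xi\cdot y)^j\,(H\eta\cdot\eta-H\eta'\cdot\eta')\,dy=0\qquad(j\ge2).$$
So the entire function $t\mapsto\hat H(t\xi)\eta\cdot\eta-\hat H(t\xi)\eta'\cdot\eta'$ is affine. By the Riemann–Lebesgue lemma it is zero.

Consequently, for every $\xi\ne0$, the form $\hat H(\xi)$ restricted to $\xi^\perp$ is $c(\xi)$ times the identity. As $\hat H$ is trace-free, $c=-\hat H\xi\cdot\xi/((n-1)|\xi|^2)$. The form $K=\hat H-cI$ vanishes on $\xi^\perp$, so $K=i\xi\odot\hat W$, where
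$$i\hat W=\frac{2K\xi}{|\xi|^2}-\frac{(K\xi\cdot\xi)\,\xi}{|\xi|^4}.$$
This defines a tempered vector field $W$ with $SW=H$. By Mikhlin's multiplier theorem, $DW\in L^s$ for $1<s<6/5$. In particular $W\in W^{1,s}_{\rm loc}$.

On the connected set $\iota\big(\mathbb R^n\setminus(\overline\Omega\cup\{0\})\big)$ we have $W=X_-$ for some $X_-\in\mathfrak k$. On $\iota(\Omega)$ we have $W=\widetilde V-X_+$ for some $X_+\in\mathfrak k$. The two traces of $W$ on $\iota(\partial\Omega)$ agree, so $\widetilde V=X_++X_-$ there. Pulling back by $\iota$ finishes the proof. ∎

## 6. The blow-up argument

Fix $p_0\in\Gamma_1$ and a small ball $B_0=B(p_0,R)$. We may assume that in $2B_0$ the domain $\Omega_1$ is the region above a Lipschitz graph $\Sigma$, on which $f$ is bi-Lipschitz and $J\in C^\alpha$ for some $0<\alpha<1$. We extend the $\gamma_j$ locally across the boundaries as positive Lipschitz functions.

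Put $Y=J^{-1}$. For $p\in\Sigma\cap B_0$ and $0<r\le R$, define
$$\omega(p,r)=\inf_{N\in\mathcal N}\ \sup_{\Sigma\cap B(p,r)}|Y-N|.$$
Constant conformal matrices belong to $\mathcal N$, so
$$\omega(p,r)\le Cr^\alpha.\tag{12}$$

**Proposition 5.** *There are no sequences $p_k\in\Sigma$ and $0<r_k<\ell_k$, with $B(p_k,\ell_k)\subset B_0$, such that $\varepsilon_k=\omega(p_k,r_k)$ satisfies both of the following for a fixed $C$:*

1. *$\varepsilon_k\to0$ and $(r_k/\ell_k)^2\le C\varepsilon_k$.*
2. *For all $q\in\Sigma\cap B(p_k,\ell_k)$ and $0<s\le\ell_k$,*
$$\omega(q,s)\le C\varepsilon_k\max\{(s/r_k)^\alpha,(s/r_k)^2\}.$$

*Proof.* Suppose such sequences exist. Translate $p_k$ and $f(p_k)$ to $0$, and dilate both bodies by $1/r_k$. This preserves (2), the values of $J$, and the ellipticity constants.

Write $\varepsilon=\varepsilon_k$, and omit $k$ where no confusion arises. The Lipschitz constants of the $\gamma_j$ are now $O(r_k)=O(\varepsilon^{1/2})$. After decreasing $\ell_k$, we may assume that its rescaled value is $\ell=c\varepsilon^{-1/2}$ for a fixed $c>0$. Write $\langle x\rangle=1+|x|$ and $B_s=B(0,s)$.

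*Step 1: the approximating Möbius map.* Choose $N_{q,s}\in\mathcal N$ with
$$\sup_{\Sigma\cap B(q,s)}|Y-N_{q,s}|\le C\varepsilon\max(s^\alpha,s^2).$$
For $s\le s'\le\min(2s,\ell)$, Lemma 1 gives
$$|D^j(N_{q,s}-N_{q,s'})(q)|\le C\varepsilon s^{-j}\max(s^\alpha,s^2),\qquad j=0,1,2.\tag{13}$$
Set $N=N_{0,1}$. Summing (13) over dyadic scales between $1$ and $\langle x\rangle$ gives
$$|Y-N|(x)\le C\varepsilon\langle x\rangle^2\log(2\langle x\rangle)\le C\varepsilon\langle x\rangle^{5/2}\qquad\text{on }\Sigma\cap B_{\ell/2}.\tag{14}$$
The polynomial $N_{0,\ell}$ is bounded on $\Sigma\cap B_\ell$, so $|DN_{0,\ell}(0)|\le C/\ell$. Summing (13) with $j=1$ then gives
$$|DN(0)|\le C/\ell+C\varepsilon\ell\le C\varepsilon^{1/2}.\tag{15}$$

Now fix $T$ and let $q\in\Sigma\cap B_T$. By (14) and Lemma 1, the coefficients of $N_{q,1}-N$ are at most $C_T\varepsilon$. By (13),
$$|D^j(N_{q,s}-N)(q)|\le C_T\varepsilon s^{\alpha-j}\qquad(j=1,2,\ \ s\le1).$$
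So the oscillation of $Y-N$ on $\Sigma\cap B(q,s)$ is at most $C_T\varepsilon s^\alpha$. Thus $(Y-N)/\varepsilon$ is bounded in $C^\alpha$ on bounded sets.

Since $N(0)=Y(0)+O(\varepsilon)$, the conformal matrix $N(0)$ and its inverse are bounded. Write $N=N_M$ with $M(0)=0$. Apply the linear similarity $N(0)$ to the second body, and multiply its conductivity by the constant that preserves its energy. Then multiply both conductivities by a common constant so that $\gamma_1(0)=1$.

All the estimates above persist. We now have
$$\omega(0,1)\ge c\varepsilon,\qquad M=K_b,\qquad |b|\le C\varepsilon^{1/2},\tag{16}$$
where the last bound follows from (15).

*Step 2: identifying the bodies.* Put
$$L=\varepsilon^{-1/3},\qquad L'=\varepsilon^{-3/8}.$$
Then $L\ll L'\ll\varepsilon^{-1/2}$ and $\varepsilon (L')^{5/2}\to0$. The estimates in this step hold on $B_{TL'}$, for any fixed $T$ and large $k$.

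By (16), $DM=I+o(1)$ and $|D^2M|\le C\varepsilon^{1/2}$. Parametrize $\Sigma$ by $\kappa_k(x')=(x',\phi_k(x'))$, and define
$$Z_k(x')=\frac{(J-DM)(\kappa_k(x'))}{\varepsilon},\qquad
V_k(x',x_n)=\frac{(f-M)(\kappa_k(x'))}{\varepsilon}.$$
Since $J-DM=J(N-Y)DM$, the $Z_k$ are locally bounded in $C^\alpha$. Moreover,
$$V_k(0)=0,\qquad \partial_iV_k=Z_k\,\partial_i\kappa_k\ \ (i<n),\qquad |DV_k|\le C\langle x\rangle^{5/2}.$$
The map $F=M+\varepsilon V_k$ equals $f$ on $\Sigma$ and satisfies $DF=I+o(1)$. It is therefore bi-Lipschitz, with constants tending to $1$.

Let
$$U=\{|x'|<L',\ |x_n-\phi_k(x')|<L'\},\qquad U_+=U\cap\Omega_1.$$
The set $U$ contains a ball $B_{cL'}$, and $F(U)$ is open. We claim that $F(U_+)=F(U)\cap\Omega_2$.

Suppose $x\in U$ and $F(x)\in\partial\Omega_2$. Since $r_kL'\to0$ and $f^{-1}$ is locally Lipschitz, $F(x)=f(\tilde x)$ for some $\tilde x\in\Sigma\cap B_{CL'}$. Injectivity of $F$ gives $x=\tilde x$. Hence each of the two components of $U\setminus\Sigma$ is mapped entirely inside or entirely outside $\Omega_2$. Both cases occur, because $0\in F(U)\cap\partial\Omega_2$.

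At almost every $x\in\Sigma\cap U$ we have $\nu_2(f(x))=\nu_1(x)+o(1)$, because $J=I+o(1)$. The smooth curve $t\mapsto F(x+te_n)$ has velocity $e_n+o(1)$, and $e_n\cdot\nu_1\le-c$. So this curve enters $\Omega_2$, which proves the claim.

The pullback of $\gamma_2$ to $U_+$ is
$$A=\gamma_2(F)\,|\det DF|\,DF^{-1}DF^{-T}.$$
We expand it using $DF=DM(I+\varepsilon N\,DV_k)$ and
$$|\gamma_2(F)-\gamma_2(M)|\le C\varepsilon^{3/2}\langle x\rangle^{7/2}=o(\varepsilon)\langle x\rangle^{5/2}.$$
The result is
$$A-\gamma_1I=\varepsilon^{1/2}\sigma_kI+\varepsilon E_k,\tag{17}$$
where
$$\sigma_k=\varepsilon^{-1/2}\big(\lambda_M^{n-2}\gamma_2\circ M-\gamma_1\big),\qquad
E_k=(\operatorname{div}V_k)I-DV_k-DV_k^T+o(1)\langle x\rangle^{5/2}.$$
The $\sigma_k$ are uniformly Lipschitz. Since $\rho(0)=1+O(\varepsilon)$, (4) gives $\sigma_k(0)\to0$. Both $A$ and $\gamma_1I$ equal $I+o(1)$ uniformly on $U_+$.

Pass to a subsequence along which $\phi_k,Z_k,V_k,\sigma_k$ converge locally uniformly to $\phi_\infty,Z,V,\sigma$. Then $DV_k\to DV$ locally weak-$*$ in $L^\infty$. Put $\kappa_\infty(x')=(x',\phi_\infty(x'))$ and $\Omega_\infty=\{x_n>\phi_\infty(x')\}$. We have
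$$\partial_iV=Z\,\partial_i\kappa_\infty\qquad(i<n).\tag{18}$$
Also $Z$ takes values in $\mathfrak{co}(n)$, because $JN=I+\varepsilon Z_kN$ is conformal and $N\to I$.

*Step 3: comparing the energies.* We use the space $\mathcal H$ of §5 with its pole moved to $-e_n$. This point has distance at least $c$ from all the regions $\{x_n>\phi_k(x')\}$. Fix $\chi\in C_c^\infty(B_2)$ equal to $1$ on $B_1$. For $u\in\mathcal H$, put $u_k=\chi(x/L)u$. On $U_+$,
$$|\nabla u_k|\le C\langle x\rangle^{-n},\qquad \|\nabla(u_k-u)\|_{L^2(U_+)}\le CL^{-n/2}\le C\varepsilon^{1/2}.\tag{19}$$

For any body and any $v\in H^1(\Omega)$, orthogonal projection onto $H_0^1$ gives
$$\mathcal E(v|_{\partial\Omega})=\int_\Omega\gamma\nabla v\cdot\nabla v-Q^2,\qquad
Q=\sup_{0\ne\varphi\in H_0^1(\Omega)}\frac{\int\gamma\nabla v\cdot\nabla\varphi}{\big(\int\gamma\nabla\varphi\cdot\nabla\varphi\big)^{1/2}}.$$
Apply this to $u_k$ in $\Omega_1$ and to $u_k\circ F^{-1}$ in $\Omega_2$, both extended by zero. Call the two suprema $Q_1,Q_2$. The traces correspond under $f$, so (2) and (17) give
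$$\varepsilon^{1/2}\int_{U_+}\sigma_k|\nabla u_k|^2+\varepsilon\int_{U_+}E_k\nabla u_k\cdot\nabla u_k=Q_2^2-Q_1^2.\tag{20}$$

Put $A_1=\gamma_1I$, $A_2=A$, and
$$\widetilde Q_j=\sup\Big\{\int_{U_+}A_j\nabla u_k\cdot\nabla\varphi:\ \varphi\in H_0^1(U_+),\ \|\nabla\varphi\|_2\le1\Big\}.$$
We claim that
$$Q_j=(1+o(1))\widetilde Q_j.\tag{21}$$
The lower bound holds because $A_j=I+o(1)$. For the upper bound, take a logarithmic cutoff $0\le\eta\le1$ that equals $1$ on $B_{2L}$ and is supported in $B_{cL'}$. Since $L'/L\to\infty$, we can arrange $\|\nabla\eta\|_{L^n}\to0$. Sobolev's inequality gives
$$\|\varphi\nabla\eta\|_2\le C\|\nabla\eta\|_n\|\nabla\varphi\|_2.$$
So replacing $\varphi\in H_0^1(\Omega_1)$ by $\eta\varphi$ preserves the numerator of $Q_1$, and multiplies the denominator by at most $1+o(1)$. For $Q_2$ use $\eta\circ F^{-1}$. This proves (21).

In what follows, norms are taken over $U_+$. Since $n\ge3$, both $\langle x\rangle^{2-2n}$ and $\langle x\rangle^{5/2-2n}$ are integrable on $\mathbb R^n$. As $u$ is harmonic in $U_+$, (19) gives
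$$\widetilde Q_1\le\|(\gamma_1-1)\nabla u_k\|_2+\|\nabla(u_k-u)\|_2\le C\varepsilon^{1/2}.$$
Furthermore,
$$\|\varepsilon E_k\nabla u_k\|_2^2\le\varepsilon\,\|\varepsilon E_k\|_\infty\int_{U_+}|E_k||\nabla u_k|^2=o(\varepsilon).$$
Hence (17) gives
$$|\widetilde Q_2-\widetilde Q_1|\le\varepsilon^{1/2}\big(\|\sigma_k\nabla u_k\|_2+o(1)\big)\le C\varepsilon^{1/2}.\tag{22}$$

*Step 4: two limits.* By Step 3, the right side of (20) is $O(\varepsilon)$, and so is the second term on the left. Divide by $\varepsilon^{1/2}$ and use dominated convergence. We obtain
$$\int_{\Omega_\infty}\sigma|\nabla u|^2=0\qquad\text{for all }u\in\mathcal H.$$
Polarization and Lemma 4(a) give $\sigma=0$ in $\Omega_\infty$.

It follows that $\|\sigma_k\nabla u_k\|_2\to0$. By (21) and (22), the right side of (20) is therefore $o(\varepsilon)$ for every $u\in\mathcal H$.

Let $(u^i,w^i)$ be a null family. Then $\sum\nabla u^i\cdot\nabla w^i=\frac12\Delta\sum u^iw^i=0$. By the product rule,
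$$\sum_i\nabla u^i_k\cdot\nabla w^i_k\equiv0$$
as well. Polarize (20) and sum over the family. The term containing $\sigma_k$ vanishes identically, and we get
$$\sum_i\int_{U_+}E_k\nabla u^i_k\cdot\nabla w^i_k\to0.$$
The integrands are bounded by $C\langle x\rangle^{5/2-2n}$, so local weak-$*$ convergence suffices to pass to the limit. Multiples of $I$ contribute nothing. Therefore
$$\sum_i\int_{\Omega_\infty}(SV)\nabla u^i\cdot\nabla w^i=0.$$
By Lemma 4(b), $V=X$ on $\partial\Omega_\infty$ for some $X\in\mathfrak k$.

*Step 5: the contradiction.* The field $V$ is independent of $x_n$. By (18), the matrix $Z-DX\circ\kappa_\infty\in\mathfrak{co}(n)$ vanishes on the tangent plane almost everywhere. Hence $Z=DX\circ\kappa_\infty$, everywhere by continuity.

The Möbius map $\widetilde M=M\circ\exp(\varepsilon X)$ satisfies $D\widetilde M=DM+\varepsilon DX+o(\varepsilon)$ on $B_1$. Thus $J-D\widetilde M=o(\varepsilon)$ uniformly on $\Sigma\cap B_1$. Taking inverses gives $\omega(0,1)=o(\varepsilon)$, contradicting (16). ∎

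## 7. Proof of Theorem B

*Quadratic decay.* Let $d(p)=\operatorname{dist}(p,\partial B_0)$. For $0<\delta<1$, put $\vartheta_\delta(t)=\max(t^2,\delta t^\alpha)$ and
$$K_\delta=\sup\Big\{\frac{\omega(p,r)}{\vartheta_\delta(r/d(p))}:\ p\in\Sigma\cap B_0,\ 0<r\le d(p)\Big\}.$$
This is finite by (12). Suppose that $K_\delta\to\infty$ as $\delta\to0$. Choose $(p,r)$ attaining at least half the supremum, and set $\varepsilon=\omega(p,r)$ and $\ell=d(p)/2$.

Then $(r/d(p))^2\le2\varepsilon/K_\delta$. By (12), $r/\ell\to0$ and $\varepsilon\to0$. For $q\in\Sigma\cap B(p,\ell)$ and $s\le\ell$, we have $d(q)\ge\ell$, so
$$\omega(q,s)\le K_\delta\,\vartheta_\delta(2s/d(p))\le8\varepsilon\max\{(s/r)^\alpha,(s/r)^2\}.$$
This contradicts Proposition 5. Thus $K_\delta$ is bounded. Letting $\delta\to0$, we obtain $\omega(q,s)\le Cs^2$ for $q\in\Sigma\cap\frac12B_0$ and $s\le R/2$.

*Faster decay.* Suppose that $\omega(p_k,r_k)\ge cr_k^2$ with $p_k\in\Sigma\cap\frac14B_0$ and $r_k\to0$. By the quadratic bound, both conditions of Proposition 5 hold with $\ell_k=R/4$, which is impossible. Hence
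$$\omega(p,r)=o(r^2)\qquad\text{uniformly for }p\in\Sigma\cap\tfrac14B_0.$$

*The approximating map is constant.* Choose $N_{p,r}\in\mathcal N$ with error $o(r^2)$ on $\Sigma\cap B(p,r)$. By Lemma 1, for $r\le r'\le2r$ the $1$-jets of $N_{p,r}$ and $N_{p,r'}$ at $p$ differ by $o(r)$. These jets are therefore uniformly bounded, and converge at the rate $o(r)$ as $r\to0$. Their values tend to the invertible matrix $Y(p)$. By (3), there is $N_p\in\mathcal N$ with
$$N_p(p)=Y(p),\qquad \|N_{p,r}-N_p\|=o(r),$$
where $\|\cdot\|$ is a fixed norm on quadratic matrix polynomials.

If $|p-q|=r$, then $N_{p,2r}-N_{q,r}=o(r^2)$ on $\Sigma\cap B(q,r)$. By Lemma 1 their $1$-jets at $q$ differ by $o(r)$, and by (3) so do their coefficients. Consequently
$$\|N_p-N_q\|=o(|p-q|).$$
In graph coordinates, $p\mapsto N_p$ has derivative zero everywhere. So it is constant near $p_0$.

Thus $J=DM$ on $\Gamma_1$ near $p_0$, for a single Möbius map $M$. The tangential derivative of $f-M$ vanishes there. After adding a constant to $M$, we have $f=M$ near $p_0$.

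By Lemma 1, the identities $f=M$ and $J=DM$ on any open piece of $\Gamma_1$ determine $M$. Since $\Gamma_1$ is connected, one $M$ works on all of it. We have $\lambda_M=\rho$ on $\Gamma_1$, so (4) is the asserted relation between the conductivities. Finally, $DM\,\nu_1=\rho\,\nu_2\circ f$ almost everywhere. So $M$ takes the inner side to the inner side, as in Step 2 of §6. ∎

## 8. Proof of Theorem A

The "if" part of (a) is a change of variables. Assume (1).

*Step 1: separating the impedance.* Transport everything to $\partial\Omega_1$ by $f$. Let $\Lambda_j:H^{1/2}\to H^{-1/2}$ represent the two energy forms. Put
$$m_1=1/z_1,\qquad m_2=\operatorname{Jac}f/(z_2\circ f),$$
where $\operatorname{Jac}f$ is the surface Jacobian. Minimizing in the definition of $\mathcal P_j$ shows that it is the quadratic form on $L^2(\partial\Omega_1)$ of
$$m_j-m_j(\Lambda_j+m_j)^{-1}m_j.$$
The second term is compact. So (1) makes multiplication by $m_1-m_2$ compact, and hence $m_1=m_2$.

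The two inverses then agree on $L^2$, which is dense in $H^{-1/2}$. Therefore $\Lambda_1=\Lambda_2$. We have shown that (2) holds on the whole boundary, and that
$$z_2\circ f=(\operatorname{Jac}f)\,z_1.\tag{23}$$

*Step 2: the boundary components.* Let $\Gamma^0,\dots,\Gamma^m$ be the components of $\partial\Omega_1$. Theorem B gives Möbius maps $M_i$ with $f=M_i$ on $\Gamma^i$.

By the Jordan–Brouwer theorem, the components of the complement of $\overline{\Omega_1}$ in $\mathbb R^n\cup\{\infty\}$ are domains $D_1^i$ with $\partial D_1^i=\Gamma^i$. Define $D_2^i$ likewise, with boundary $f(\Gamma^i)$. Since $M_i$ preserves sides, $M_i(D_1^i)=D_2^i$.

Number the components so that $\infty\in D_1^0$. Then $M_0^{-1}(\overline{\Omega_2})$ misses $D_1^0$, so it is compact in $\mathbb R^n$. Replace the second body by its pullback under $M_0$. This is again a body with Lipschitz conductivity, since smooth diffeomorphisms preserve Lipschitz domains [HMT]. We may thus assume that $M_0$ is the identity. Both domains then lie in the bounded Lipschitz domain $G=\mathbb R^n\setminus\overline{D_1^0}$.

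*Step 3: filling the cavities.* Let $\hat\gamma_2$ be any positive Lipschitz extension of $\gamma_2$ to $\overline G$. Define
$$\hat\gamma_1=\gamma_1\ \text{ in }\Omega_1,\qquad
\hat\gamma_1=\lambda_{M_i}^{n-2}\,\hat\gamma_2\circ M_i\ \text{ in }D_1^i\quad(i\ge1).$$
By Theorem B the boundary values match, so $\hat\gamma_1$ is Lipschitz.

Fix a boundary value on $\Gamma^0$. Its energy in $(G,\hat\gamma_j)$ is the minimum, over traces on the other components, of $\mathcal E_j$ plus the energies of the cavities. These terms agree for $j=1,2$, by Step 1 and change of variables. Hence (E4) gives $\hat\gamma_1=\hat\gamma_2$.

This holds for every choice of extension. Add to $\hat\gamma_2$ a nonnegative $\beta\in C_c^\infty(D_2^i)$, and subtract the two conclusions. We get
$$\lambda_{M_i}^{n-2}\,\beta\circ M_i=\beta\quad\text{in }G,$$
where the left side is extended by zero outside $D_1^i$. Shrinking the support of $\beta$ to a point shows that $M_i$ fixes every point of $D_2^i$. Thus every $M_i$ is the identity, $\Omega_1=\Omega_2$, and $\gamma_1=\gamma_2$. Undoing the normalization and using (23) proves (a).

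*Step 4: known impedance.* If $z_2\circ f=z_1$, then $\lambda_M=1$ on $\partial\Omega_1$. Suppose $M$ is not a similarity. Then $\lambda_M(x)=c|x-a|^{-2}$, where the pole $a$ lies outside $\overline{\Omega_1}$. So $\partial\Omega_1$ lies in a sphere centred at $a$. This forces the bounded domain $\Omega_1$ to be the enclosed ball, which contains $a$, a contradiction. Hence $M$ is a similarity with $\lambda_M=1$, that is, a rigid motion.

Finally, suppose that continuous impedances agree at $n+2$ points not lying on one sphere. Then $\lambda_M=1$ at those points. This again excludes $\lambda_M=c|x-a|^{-2}$, so $M$ is a rigid motion. ∎

**Remark.** Interior regularity enters only through (E4) in Step 3. Theorems 1.3 and 1.4 of the preprint [CJLT] assert (E4) for uniformly elliptic scalar conductivities that are both in $C^{0,s}$ with $s>\sqrt3-1$, or both in $W^{1,2}$. These classes are preserved by the pullback and filling above. Granting those results, Theorem A holds in either class, with Lipschitz regularity required only near the boundary.
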